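# Discontinuous homomorphisms without Hamel bases, via arithmetic progressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larson and Shelah constructed a model of ZF + DC with a discontinuous additive map $\mathbb R\to\mathbb R$ but no Hamel basis. We give a short proof of their theorem by showing that, in their model, every colouring of $\mathbb R$ with countably many colours has a monochromatic three-term arithmetic progression. A basis would give a colouring with no such progression: colour each vector by the sum of the squares of its coefficients. The same argument proves their consistency result on internal direct sums.

## 1. Introduction

Vector spaces, linear maps and bases are over $\mathbb Q$. An additive map between vector spaces is automatically linear.

### Known results

A Hamel basis for $\mathbb R$ gives a discontinuous additive map $\mathbb R\to\mathbb R$. Larson and Zapletal showed that such a map gives a selector for the Vitali equivalence relation [6]. Assuming the consistency of an inaccessible cardinal, they also showed that such a selector does not give a Hamel basis [7]. Larson and Shelah [5] then proved the following, without large cardinals.

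* **Main theorem** [5, Theorem 3.3]. A forcing extension of any model $V$ of ZFC has an inner model $W\supseteq V$ of ZF + DC containing a discontinuous additive map $\mathbb R\to\mathbb R$, with the following property. If $S$ is a Polish vector space in $V$ admitting a continuous injective homomorphism $\mathbb R\to S$, then $S$ has no basis in $W$.
* **Direct sums** [5, Theorems 4.2 and 5.3]. It is consistent with ZF + DC that $\mathbb R$ is an internal direct sum of uncountably many nonzero subspaces, but is not a direct sum of countable-dimensional subspaces.

They remark that their arguments can be adapted to the methods of [7]. I know of no other proof.

### What is new

For $c:\mathbb R\to\omega$ and $x\in\mathbb R$, let
$$Y_c(x)=\{y\in\mathbb R: c(x)=c(x+y)=c(x+2y)\}.$$
We derive both nonexistence results from one partition property.

> **(AP)** For every $c:\mathbb R\to\omega$ there is an $x$ such that $Y_c(x)$ is uncountable.

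Section 3 defines a model $W$ containing a generic linear map $H:\mathbb R\to T$. The target $T$ is either $\mathbb R$ or the space $\mathbb R^V$ of ground-model reals. For $T=\mathbb R$, this is the model of [5, Theorem 3.3].

**Theorem 1.** *For either target, $W$ satisfies ZF + DC + (AP), and $H\in W$ is a discontinuous additive map from $\mathbb R$ to $\mathbb R$.*

**Corollary 2.** *The following hold in $W$.*

1. *No vector space containing a copy of $(\mathbb R,+)$ has a basis.*
2. *$\mathbb R$ is not a direct sum of countable-dimensional subspaces.*
3. *For $T=\mathbb R^V$ and a suitable generic filter, $\mathbb R$ is a direct sum of uncountably many nonzero subspaces.*

Thus we obtain the main theorem of [5] for the same model, with no requirement that $S$ be Polish or come from $V$, or that the embedding be continuous. We also obtain the consistency result on direct sums, though in a different model from the second model of [5].

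The proof is simpler in three ways.

* **The forcing argument never analyses a basis.** In [5], one shows that a hypothetical basis restricts to a basis of each suitable intermediate extension (Lemmas 3.4 and 3.6). A back-and-forth construction in a collapse extension then shows that this restriction does not depend on the presentation of the extension (Lemma 3.7). Neither step is needed here. We decide one integer, the colour of one Cohen real, and amalgamate three copies of the deciding condition.
* **The amalgamation lemma is more elementary.** Our Lemma 5 is a variant of [5, Lemma 2.5]. Using only rational translations removes the need for category quantifiers and for the automatic continuity of Borel homomorphisms.
* **Direct sums need no second forcing argument.** One colouring replaces the forcing with families of subspaces in [5, Sections 4–5].

**Credit.** The forcing is from [5]. So are the observation that linear relations among three such Cohen extensions are affine, and the idea of prescribing the map on multiples of a Cohen real. Producing monochromatic configurations by amalgamating conditions is a standard theme of geometric set theory [7, 9]. The sum-of-squares colouring is classical: it is the sphere idea of Behrend [2], and it is used in ZF, for finite sums, in [3].

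## 2. Two colourings

**Lemma 3 (ZF).** *(AP) implies statements 1 and 2 of Corollary 2.*

*Proof.* (1) Suppose that $j:\mathbb R\to S$ is additive and injective and that $S$ has a basis. Let $c(x)\in\mathbb Q$ be the sum of the squares of the coefficients of $j(x)$. This is a colouring with countably many colours. For $y\ne0$,
$$c(x)-2c(x+y)+c(x+2y)=2c(y)>0.$$
So $Y_c(x)=\{0\}$ for all $x$, contradicting (AP).

(2) Suppose that $\mathbb R$ is a direct sum of countable-dimensional, hence countable, subspaces. A real $x$ has finitely many nonzero components. None is twice another, since they lie in different summands. Hence some finite union $U$ of rational open intervals contains them all and satisfies $U\cap2U=\emptyset$. Let $c(x)$ be the first such $U$ in a fixed enumeration.

Let $y\in Y_c(x)$ and $U=c(x)$. Suppose that in some summand $x$ has component $0$ and $y$ has component $w\ne0$. The components of $x+y$ and $x+2y$ there are $w$ and $2w$. Both lie in $U$, which is impossible. So $Y_c(x)$ is contained in the sum of the finitely many summands in which $x$ has a nonzero component. This sum is countable, contradicting (AP). ∎

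## 3. The model

Work in a model $V$ of ZFC and fix any uncountable cardinal $\kappa$. As usual, assertions about arbitrary generic filters abbreviate forcing statements.

Let $C$ consist of the nonempty subsets of $\mathbb R^\kappa$ defined by finitely many strict affine inequalities with rational coefficients, each involving finitely many coordinates. Order $C$ by inclusion. Rational boxes are dense in $C$, so this is the usual ccc forcing adding a sequence $g=\langle g_\alpha:\alpha<\kappa\rangle$ of Cohen reals.

Write $\tau[g]$ for the value of a $C$-name $\tau$. A set $d\subseteq\kappa$ *supports* a condition or name if only coordinates from $d$ occur in it, hereditarily. The values of the names supported by $d$ form $V[g{\restriction}d]$.

Let $T$ denote either the reals of the Cohen extension or $\mathbb R^V$. Let $P$ be the set of countably supported $C$-names that are forced to be linear maps from a subspace of $\mathbb R$ into $T$. We identify names that are forced to be equal, and put
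$$h'\le h\quad\Longleftrightarrow\quad {}\Vdash_C h\subseteq h'.$$
Taking unions shows that $P$ is $\sigma$-closed. Linear maps can be extended in the ZFC model $V[g{\restriction}d]$, so we have:

> **(E)** If a countable set $d$ supports $h\in P$, then $h$ has an extension supported by $d$ whose domain is forced to be $\mathbb R\cap V[g{\restriction}d]$.

For $T=\mathbb R$, the conditions provided by (E) are those of [5, Section 3], so the two forcings are equivalent.

Let $(K,g)$ be $V$-generic for $P\times C$, and put
$$N=V[K,g],\qquad H=\bigcup_{h\in K}h[g].$$
Let $W$ be the class of sets hereditarily definable in $N$ from $H$, reals, and elements of $V$. By the usual argument for hereditarily ordinal definable sets [4, Chapter 13], $W$ is an inner model of ZF. It includes $V$ and contains $H$ and all reals of $N$.

**Lemma 4.**

1. *Every $\omega$-sequence in $N$ of elements of $V$ lies in $V[g{\restriction}d]$ for some $d\subseteq\kappa$ that is countable in $V$. Hence so does every real, and every countable set of reals.*
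2. *$W$ satisfies DC.*
3. *$H$ is a discontinuous linear map defined on all of $\mathbb R$.*

*Proof.* (1) Since $C$ is ccc in $V[K]$, the sequence is determined by $g$ and a countable set of triples $(p,n,v)$, each saying that $p$ forces the $n$th term to be $v$. Since $P$ is $\sigma$-closed, this set belongs to $V$ and is countable there. Let $d$ support all its conditions $p$.

(2) By (1), every $\omega$-sequence of elements of $V$ is definable from an element of $V$ and a real. Given an $\omega$-sequence in $N$ of elements of $W$, choose for its $n$th term a definition $\varphi_n$ in some $V_{\lambda_n}^N$ from $H$, a real $r_n$, and $v_n\in V$. Code the $r_n$ by one real and apply the first sentence to $\langle(\varphi_n,\lambda_n,v_n):n<\omega\rangle$. This shows that the given sequence belongs to $W$. Thus DC passes from $N$ to $W$.

(3) The map $H$ is linear because $K$ is directed, and total by (1) and (E). Suppose that a countable set $d$ supports $h\in P$, and take distinct $\alpha,\beta\notin d$. The reals $g_\alpha,g_\beta$ are linearly independent modulo $\mathbb R\cap V[g{\restriction}d]$, so some extension of $h$ sends $g_\alpha$ to $0$ and $g_\beta$ to $1$. By genericity, $H$ is neither zero nor injective. It is therefore not multiplication by a constant, and so is discontinuous. ∎

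**Symmetry.** Let $\sigma\in V$ be a map of $\mathbb R^\kappa$ composed of a permutation of the coordinates and an invertible rational linear change of finitely many coordinates. Then $p\mapsto p^\sigma=\sigma^{-1}[p]$ is an automorphism of $C$. The induced map on names satisfies
$$\tau^\sigma[g]=\tau[\sigma g].$$
This map and its inverse preserve countability of supports, so $h\mapsto h^\sigma$ is an automorphism of $P$. Consequently:

> **(S)** If $(K,g)$ is generic, then so is $(\{h:h^\sigma\in K\},\,\sigma g)$. The two generics give the same model $N$ and, since $h[\sigma g]=h^\sigma[g]$, the same map $H$.

## 4. Linear relations among three Cohen extensions

We use two standard facts about a transitive model $M$ of ZFC.

* If $G_1,G_2$ are mutually generic over $M$, then every real in $M[G_1]\cap M[G_2]$ belongs to $M$ (Solovay [8]).
* If $x$ is a Cohen real over $M$, then every real in $M[x]$ has the form $f(x)$, where $f$ is a continuous real function on a dense $G_\delta$ set, both coded in $M$. This set contains every Cohen real over $M$. (This is continuous reading of names; see [1] for background.)

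**Lemma 5.** *Let $x,y,z_0,z_1,z_2$ be mutually Cohen generic over $M$, where $x,y$ are reals and each $z_i$ is a countable tuple of reals. Put $x_i=x+iy$ for $i=0,1,2$. Suppose that*
$$u_i\in\mathbb R\cap M[x_i,z_i],\qquad u_0-2u_1+u_2=0.$$
*Then there are $a,b_0,b_1,b_2\in\mathbb R\cap M$ with $u_i=ax_i+b_i$ and $b_0-2b_1+b_2=0$.*

*Proof.* Let $\{i,j,k\}=\{0,1,2\}$. The objects $x_i,y,z_0,z_1,z_2$ are again mutually generic, and $u_i$ is a rational combination of $u_j$ and $u_k$. So $u_i$ lies in both $M[x_i][z_i]$ and $M[x_i][y,z_j,z_k]$, and hence in $M[x_i]$. Write $u_i=f_i(x_i)$, where the $f_i$ are continuous on a common dense $G_\delta$ set $A$, all coded in $M$.

Some rational box around $(x,y)$ forces the equation
$$f_0(\dot x)+f_2(\dot x+2\dot y)=2f_1(\dot x+\dot y).$$
Choose $\varepsilon>0$ so that $(x+s,\ y+(t-s)/2)$ lies in this box whenever $|s|,|t|<\varepsilon$. For rational $s,t$ this pair is still generic, so it satisfies the equation. Writing $\Delta_i(s)=f_i(x_i+s)-f_i(x_i)$ for rational $s$, we get
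$$\Delta_0(s)+\Delta_2(t)=2\Delta_1\Big(\frac{s+t}{2}\Big)\qquad(s,t\in\mathbb Q,\ |s|,|t|<\varepsilon).$$

Setting one variable to zero gives $\Delta_0(s)=2\Delta_1(s/2)=\Delta_2(s)$. Hence $\Delta_0(s)+\Delta_0(t)=\Delta_0(s+t)$ whenever $|s|,|t|,|s+t|<\varepsilon$. Any two rationals are integer multiples of a common rational, so $\Delta_0(s)/s$ has a constant value $a$ for $0<|s|<\varepsilon$. Thus $\Delta_i(s)=as$ for all $i$ and all rational $s$ with $|s|<\varepsilon/2$.

Put $b_i=u_i-ax_i$, so that $b_0-2b_1+b_2=0$. By continuity,
$$f_i(w)=aw+b_i\qquad\text{for all } w\in A\text{ with }|w-x_i|<\varepsilon/2.$$
Since $A\cap M$ is dense, $M$ contains two distinct such points $w$, together with their values $f_i(w)$. Therefore $a,b_i\in M$. ∎

## 5. Proof of Theorem 1

By Lemma 4, only (AP) remains. Suppose that it fails in $W$. A counterexample $c$ is definable in $N$ from $H$, an element of $V$, and a real $\dot r[g]$, where $\dot r$ has countable support. Fix this definition, and a condition $(h_0,p_0)$ forcing that it defines a map $c:\mathbb R\to\omega$ with every $Y_c(x)$ countable.

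Let $d$ be a countable set supporting $h_0$, $p_0$ and $\dot r$. Write $M=V[g{\restriction}d]$ and $F=\mathbb R\cap M$. By (E), we may assume that $h_0$ is forced to have domain $F$.

**Step 1: decide one colour.** Fix $\alpha\notin d$. Since $F$ is a field and $g_\alpha\notin F$, the formula
$$ag_\alpha+b\longmapsto h_0[g](b)\qquad(a,b\in F)$$
defines a linear extension of $h_0[g]$. Let $h_1\le h_0$ name it. By Lemma 4(1), there are $(h,p)\le(h_1,p_0)$, $n\in\omega$ and a countable $e\subseteq\kappa$ such that
$$(h,p)\Vdash\quad c(g_\alpha)=n\ \text{ and }\ Y_c(g_\alpha)\subseteq V[g{\restriction}e].\tag{$*$}$$
Enlarge $e$ so that it supports $h$ and $p$ and is a disjoint union $d\cup\{\alpha\}\cup D_0$.

**Step 2: amalgamate three copies.** Choose pairwise disjoint sets $\{\beta\},D_1,D_2\subseteq\kappa\setminus e$, together with bijections from $D_0$ to $D_1$ and to $D_2$. Let $\sigma_0$ be the identity on $\mathbb R^\kappa$. For $i=1,2$, let $\sigma_i$ replace the coordinate $t_\alpha$ by $t_\alpha+it_\beta$, exchange the blocks $D_0$ and $D_i$, and leave all other coordinates unchanged. We claim that the three conditions $(h^{\sigma_i},p^{\sigma_i})$ have a common extension.

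For the Cohen parts, take a point $t\in p$. Change it outside $e$ so that $t_\beta=0$ and its blocks on $D_1$ and $D_2$ copy its block on $D_0$. Then $\sigma_it=t\in p$ for each $i$. So $\bigcap_i p^{\sigma_i}$ is nonempty and is a condition.

For the linear parts, let $g$ be any $C$-generic, and put
$$x_i=g_\alpha+ig_\beta,\qquad z_i=g{\restriction}D_i,\qquad \ell_i=h^{\sigma_i}[g]=h[\sigma_ig].$$
Since $e$ supports $h$, we have $\ell_i\in M[x_i,z_i]$. Since $h\le h_1$ and $\sigma_i$ fixes the coordinates in $d$,
$$\ell_i(ax_i+b)=h_0[g](b)\qquad(a,b\in F).$$
If $u_i\in\operatorname{dom}\ell_i$ and $u_0-2u_1+u_2=0$, Lemma 5 therefore gives
$$\ell_0(u_0)-2\ell_1(u_1)+\ell_2(u_2)=h_0[g](b_0-2b_1+b_2)=0.$$
Hence
$$u_0-2u_1+u_2\longmapsto\ell_0(u_0)-2\ell_1(u_1)+\ell_2(u_2)$$
is a well-defined linear map from the sum of the three domains into $T$, and it extends each $\ell_i$. This holds for every $g$, and the map has a name supported by $e\cup\{\beta\}\cup D_1\cup D_2$. That name is a common extension of the $h^{\sigma_i}$ in $P$, proving the claim.

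**Step 3: read off the progression.** Let $(K,g)$ be a generic containing all three conditions. By (S), each $\sigma_i$ transforms it into a generic containing $(h,p)$, with the same $N$ and $H$. The value of $\dot r$ is also unchanged, because $d$ supports $\dot r$. So all three generics define the same colouring $c$. Applying $(*)$ to each gives
$$c(g_\alpha)=c(g_\alpha+g_\beta)=c(g_\alpha+2g_\beta)=n.$$
By $(*)$ for $\sigma_0$, it follows that $g_\beta\in Y_c(g_\alpha)\subseteq V[g{\restriction}e]$. But $\beta\notin e$, so $g_\beta$ is Cohen over $V[g{\restriction}e]$. This contradiction proves (AP). ∎

## 6. Proof of Corollary 2

Statements 1 and 2 follow from Theorem 1 and Lemma 3.

For statement 3, take $T=\mathbb R^V$ and let $K$ contain the check name of the identity map on $\mathbb R^V$. Then $H$ is a projection of $\mathbb R$ onto $\mathbb R^V$ with nonzero kernel. If $B\in V$ is a basis of $\mathbb R^V$, then in $W$,
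$$\mathbb R=\ker H\ \oplus\ \bigoplus_{b\in B}\mathbb Qb.$$
The set $B$ remains uncountable, since $\sigma$-closed forcing followed by ccc forcing preserves $\omega_1$. ∎

Finally, let $S\in V$ be a Polish vector space and $j:\mathbb R\to S$ a continuous injective homomorphism in $V$. Their reinterpretations in $N$ belong to $W$, and $j$ remains an injective homomorphism by $\mathbf\Pi^1_1$ absoluteness. By statement 1, $S$ has no basis in $W$. Together with Theorem 1 for $T=\mathbb R$, this is the full statement of [5, Theorem 3.3].
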